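\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Vi}{V_\infty}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Optimal rate for a body in a kinetic sea]{The optimal rate of convergence to equilibrium of a body moving in a kinetic sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{kinetic, free boundary, external force, optimal decay}

\begin{abstract}
A disk is pushed by a constant force through a continuum of particles. The particles reflect from it diffusely and are accelerated by a force $\bG(t,\bx)=O(\jb t^{-q}\jb{x_1}^{-m})$. For all $q>1$ and $m>0$ we prove that every bounded solution approaches the equilibrium velocity, whatever the initial velocity and the size and structure of $\bG$. Outside one corner of the parameter range, the exponent of decay is $\min(m,q,p+1)$, where $p$ is the exponent of the collision kernel, and this is optimal. Bounded solutions exist whenever the transverse part of $\bG$ is small. We also show that a transverse force that decays only in time can prevent convergence to the equilibrium velocity.
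\end{abstract}
\maketitle

\section{Introduction}

A body that travels through a collisionless gas meets some particles more than once, and so its velocity relaxes algebraically rather than exponentially. This paper concerns the case in which the particles also feel a decaying external force $\bG(t,\bx)$. Does the body reach equilibrium when the force and the initial disturbance are large, and how fast?

For $\bG=0$ the rate is $t^{-d-2}$ in dimension $d$ under specular reflection \cite{CMP,CCM} and $t^{-d-1}$ under Maxwellian reflection \cite{ACMP}. General probabilistic laws of reflection are treated in \cite{CS1,CS2}. Other work deals with concave bodies \cite{SR}, walls \cite{K1}, a Lorentz gas \cite{K2} and a Boltzmann gas \cite{CDL}; see also the book \cite{BCM}. The convergence theorems in these papers are perturbative. To our knowledge the only study of the present problem with $\bG\ne0$ is that of Chen and Strauss \cite{CS}, whose model we adopt.

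The body is the disk $D(t)=\{X(t)\}\times D$, where $D=\{x_\perp\in\R^2:|x_\perp|\le R\}$. It obeys
\begin{equation}\label{body}
X'=V,\qquad V'=E-F(t),\qquad X(0)=0,\quad V(0)=V_0,
\end{equation}
where $E$ is a constant and $F$ is the friction exerted by the particles. Away from the disk their density satisfies
\[
\partial_tf+\bv\cdot\nabla_\bx f+\bG(t,\bx)\cdot\nabla_\bv f=0,\qquad f(0,\bx,\bv)=f_0(\bv).
\]
On the disk the outgoing density $f_+$ is given in terms of the incoming density $f_-$ by
\begin{equation}\label{BC}
f_+(t,\bx,\bv)=\int_{(u_1-V)(v_1-V)\le0}K(v_1-V,u_1-V)\,f_-(t,\bx,u_1,v_\perp)\,du_1 .
\end{equation}
The equilibrium velocity $\Vi$ is the one at which the friction of the undisturbed gas equals $E$.

Theorem 2.1 of \cite{CS} concerns product data $f_0$ and forces of the form $\bG=(G_1(t,x_1),G_\perp(t,x_\perp))$, with $G_1=O(\jb t^{-q}\jb{x_1}^{-m})$ and $G_\perp=O(\jb t^{-q})$. It requires $\bG$ and $V_0-\Vi$ to be small and $\min(m,q-1)>1+1/p$. Here $p$ measures the momentum transferred by slow particles. It asserts that $V-\Vi$ decays with the exponent
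\[
\Big(\frac1{p+1}+\frac1{\min(m,q-1)}\Big)^{-1}.
\]

We raise this exponent to $\min(m,q,p+1)$ and prove a matching lower bound, including the logarithms in the borderline cases. The estimate holds for every bounded solution and needs no smallness and no product structure. It is valid for all $m>0$ and $q>2$, and for all $q>1$ if $\Vi\ne0$ or $p>1$. For Maxwellian reflection with $m=3$ and $q=4$, for instance, $t^{-6/5}$ becomes $t^{-2}$. We construct bounded solutions for any $V_0$ and any size of $G_1$, provided $G_\perp$ is small.

One hypothesis of \cite{CS} has to be corrected. Lemma 3.1 there applies the weight $\jb{x_1}^{-m}$ to the whole force, although it is assumed only for $G_1$. A transverse force with no spatial decay can thin out the gas near the axis permanently. Theorem \ref{thm:counter} shows that the theorem of \cite{CS}, as stated in the arXiv version, then fails if $E\ne0$. We therefore impose the weight on the whole force, which is condition (A) below. When $E=0$ we also cover the original class of forces, under condition (B).

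From \cite{CMP,ACMP,CS} we take the splitting of the friction into a fictitious force and a precollision term, and the fact that a returning particle has nearly the mean velocity of the body. In Section \ref{sec:force} we follow each characteristic through the field. In Section \ref{sec:pre} we expand the density over collisions and find that the terms decay factorially, for any motion of the body. In Section \ref{sec:conv} we compare the friction at the largest and the smallest limiting velocities, using particles that have only just crossed the rim of the disk. This replaces the smallness assumptions. Sections \ref{sec:proof} and \ref{sec:sharp} complete the proofs.

Some questions remain open. We do not prove existence for large $G_\perp$, which can carry slow particles back and forth between the two faces. If $\Vi=0$ and $q\le2$, our bound has an extra term. It can affect the exponent only if $p<1$ and $q<2$, and we do not prove that it is necessary. Our velocities are Lipschitz rather than $C^1$, and we do not address uniqueness.

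\section{Assumptions and preliminaries}

We write $\bx=(x_1,x_\perp)\in\R\times\R^2$, and likewise for $\bv$ and $\bG$. We set $\jb a=(1+|a|^2)^{1/2}$, while $\jb V_{s,t}$ denotes the average of $V$ over $[s,t]$. The force is continuous, is locally Lipschitz in $\bx$ (locally uniformly in $t$), and satisfies
\begin{equation}\label{G}
|G_1(t,\bx)|\le c_1\jb t^{-q}\jb{x_1}^{-m},\qquad |G_\perp(t,\bx)|\le c_\perp\jb t^{-q},\qquad q>1,\ m>0 .
\end{equation}
For the rate of decay we need one of two further conditions:
\begin{itemize}
\item[(A)] $|G_\perp(t,\bx)|\le c_\perp\jb t^{-q}\jb{x_1}^{-m}$;
\item[(B)] $G_\perp=G_\perp(t,x_\perp)$, $E=0$, and $f_0$ is even in $v_1$.
\end{itemize}
The initial density $f_0\not\equiv0$ is nonnegative and $C^1$, with
\begin{equation}\label{f0}
f_0+|\nabla f_0|\le C\Theta,\qquad \Theta(\bv)=\jb{v_1}^{-k}\jb{v_\perp}^{-l},\qquad k>3,\ l>2 .
\end{equation}
The kernel $K(w,u)\ge0$ is even in each variable, is continuous for $wu\ne0$, and conserves mass: $\int_0^\infty wK\,dw=|u|$. We assume that
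\begin{equation}\label{K}
K(w,u)\le\bar K(|u|),\qquad \bar K\text{ is locally bounded},\qquad\int_0^\infty\bar K(u)\jb u^{-k}du<\infty .
\end{equation}
Let $L(u)=u^2+\int_0^\infty w^2K(w,u)\,dw$ and $\tilde L(u)=\operatorname{sgn}(u)L(u)$. We assume that $L$ is continuous and strictly increasing on $[0,\infty)$, and that
\begin{equation}\label{L}
L(u)\le C(|u|^p+u^2),\qquad 0<p\le2 .
\end{equation}
These are global forms of the conditions on $K$ in \cite{CS}. There the integral in $L$ is taken over $\R$, which makes no difference below.

We now define solutions. An \emph{incoming point} is a triple $z=(t,x_\perp,\bv)$ with $t>0$ and $x_\perp\in D$. Its characteristic $(\check\bx(s),\check\bv(s))$, $0\le s\le t$, solves $\check\bx'=\check\bv$, $\check\bv'=\bG(s,\check\bx)$, with $\check\bx(t)=(X(t),x_\perp)$ and $\check\bv(t)=\bv$. We call $z$ \emph{fresh} if $\check\bx(s)\notin D(s)$ for all $s<t$, and \emph{returning} otherwise. A returning point with $v_1\ne V(t)$ has a last precollision time $\tau<t$. With $w=\check v_1(\tau)-V(\tau)$, we set
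\[
\cT\varphi(z)=\int_0^\infty K(w,u)\,\varphi\big(\tau,\check x_\perp(\tau),V(\tau)-u\operatorname{sgn}w,\check v_\perp(\tau)\big)\,du ,
\]
and we put $\cT\varphi=0$ at fresh points. Let $f_{NB}(z)=f_0(\check\bv(0))$ be the density in the absence of the body. The Vlasov equation and \eqref{BC} amount to
\begin{equation}\label{mild}
f_-=f_{NB}\mathbf 1_{\rm fresh}+\cT f_-\qquad\text{a.e.}
\end{equation}
The friction is (see \cite{CS1})
\[
F(t)=\int_\R\tilde L(V(t)-v_1)\rho(t,v_1)\,dv_1,\qquad \rho(t,v_1)=\int_D\int_{\R^2}f_-\,dv_\perp dx_\perp .
\]
A \emph{solution} is a pair $(V,f_-)$ that satisfies \eqref{body} and \eqref{mild} a.e., with $V$ Lipschitz and $f_-$ bounded on bounded time intervals. It is \emph{bounded} if $f_-$ is bounded uniformly in time. The solutions of \cite{CS} are bounded in this sense.

We define $\rho_{NB}$ and $\rho_0$ like $\rho$, with $f_{NB}$ and $f_0$ in place of $f_-$. The fictitious force and the equilibrium velocity are given by
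\[
F_{00}(W)=\int_\R\tilde L(W-v_1)\rho_0(v_1)\,dv_1,\qquad F_{00}(\Vi)=E .
\]
Finally, let $\sigma=\min(m,q,p+1)$ and
\[
\omega(t)=\begin{cases}(1+t)^{-\sigma}\log(2+t)&\text{if }m=p+1\le q,\text{ or if }q=p+1\le m\text{ and }\Vi\ne0,\\ (1+t)^{-\sigma}&\text{otherwise.}\end{cases}
\]
For $q\le2$ we put $m'=\min(m,1)$ and $\delta(t)=(1+t)^{-(q+m'-1)/(1+m')}$, multiplied by $\log(2+t)$ if $q=2$ or $m=1$.

\begin{theorem}\label{thm:main}
Let $V_0$, $E$ and $c_1$ be arbitrary. There is $\ep_0>0$ with the following properties.

\textup{(i)} If $c_\perp\le\ep_0$, then a solution exists and every solution is bounded.

\textup{(ii)} Assume either \textup{(A)} with $c_\perp$ arbitrary, or \textup{(B)} with $c_\perp\le\ep_0$. If $\Vi\ne0$ or $q>2$, every bounded solution satisfies
\begin{equation}\label{rate}
|V(t)-\Vi|\le C\omega(t).
\end{equation}
If $\Vi=0$ and $q\le2$, the same holds with $\omega+\delta^{p+1}$ in place of $\omega$.

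\textup{(iii)} Assume \textup{(A)} or \textup{(B)}, and $q>2$. There is a constant $A$ such that, if $\gamma=|V_0-\Vi|>0$ is small enough and $c_1+c_\perp\le\gamma^{p+1}$, every solution satisfies
\begin{equation}\label{small}
|V(t)-\Vi|\le\gamma e^{-b_0t}+A\gamma^{p+1}\omega(t),\qquad b_0=\min_{|W-\Vi|\le3\gamma}F_{00}'(W).
\end{equation}
\end{theorem}

If $p\ge1$ and $(p,q)\ne(1,2)$, then $\delta^{p+1}\le C\omega$, so that \eqref{rate} holds without exception. The next theorem shows that $\omega$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $f_0=e^{-|\bv|^2}$, and suppose that $L(u)\ge c|u|^p$ for $|u|\le1$. For any $V_0$, $E$, $q>1$ and $m>0$ there are smooth forces satisfying \eqref{G} and \textup{(A)}, with $c_1=0$ and $c_\perp$ arbitrarily small, for which every solution satisfies
\[
c\,\omega(t)\le|V(t)-\Vi|\le C\omega(t)\qquad\text{for large }t .
\]
\end{theorem}

\begin{theorem}\label{thm:counter}
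Let $f_0=e^{-|\bv|^2}$ and $E\ne0$. For any $V_0$ and $q>1$ there are smooth forces $\bG=(0,G_\perp(t,x_\perp))$ satisfying \eqref{G}, with $c_\perp$ arbitrarily small, for which no solution has $V(t)\to\Vi$.
\end{theorem}

\begin{example}
The kernels $K=2|u|^\beta\exp(-w^2|u|^{\beta-1})$ of \cite{CS}, with $0\le\beta<3$, satisfy our assumptions if $k>\beta+1$. For them $L(u)=u^2+c|u|^p$ with $p=(3-\beta)/2$. Maxwellian reflection is the case $\beta=p=1$. There the exponent is $\min(m,q,2)$ for all $m>0$ and $q>1$, whereas \cite{CS} requires $m>2$ and $q>3$.
\end{example}

Unless we say otherwise, constants depend only on $f_0,K,R,E,q,m$ and on upper bounds for $|V_0|,c_1,c_\perp$. The constant in \eqref{rate} depends also on a bound for $f_-$, and the proof of (i) provides a uniform one. Let
\[
g(t)=(c_1+c_\perp)\jb t^{-q},\qquad\Gamma=\int_0^\infty g,\qquad\vartheta(t)=\frac1t\int_0^tr\,g(r)\,dr .
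\]
Then $\vartheta\le\Gamma$, and $\vartheta(t)\to0$ as $t\to\infty$. Since $|\check\bv(s)-\bv|\le\Gamma$, we have
\begin{equation}\label{fNB}
f_{NB}\le C\Theta,\qquad|f_{NB}-f_0|\le C\Theta\,|\check\bv(0)-\bv| .
\end{equation}
For $s\le r\le t$ we have $(r-s)/(t-s)\le r/t$. Hence, for the whole vector and for each component,
\begin{equation}\label{line}
|\check\bx(s)-\check\bx(t)+(t-s)\bv|\le\int_s^t(r-s)|\bG|\,dr\le\frac{t-s}t\int_0^tr|\bG|\,dr\le(t-s)\vartheta(t),
\end{equation}
where $\bG$ is evaluated along the characteristic. In particular, at a returning point,
\begin{equation}\label{window}
|v_1-\jb V_{\tau,t}|\le\frac1t\int_0^tr|G_1|\,dr\le\vartheta(t).
\end{equation}

\begin{lemma}\label{lem:F00}
Let $\varrho$ be continuous with $|\varrho(v)|\le C\jb v^{-k}$. Then $\int\tilde L(W-v)\varrho(v)\,dv$ is a $C^1$ function of $W$ with derivative $\int\varrho(W-u)\,d\tilde L(u)$. In particular $F_{00}'>0$, and $\Vi$ is well defined.
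\end{lemma}

\begin{proof}
By \eqref{L}, $\int\jb u^{-k}d\tilde L(u)<\infty$. Write the increments of $\tilde L$ as integrals of $d\tilde L$ and apply Fubini's theorem. The measure $d\tilde L$ charges every interval, so $F_{00}'>0$. Since $L(u)\ge u^2$, we have $F_{00}(\pm\infty)=\pm\infty$.
\end{proof}

We call $z$ \emph{regular} if its characteristic never meets the plane $x_1=X(s)$ at $s=0$, or with $|\check x_\perp(s)|=R$, or with $\check v_1(s)=V(s)$. The next lemma is an analogue of \cite[Proposition A.1]{CMP}.

\begin{lemma}\label{lem:null}
If $V$ is locally Lipschitz, then almost every $z$ is regular, and $\cT$ respects equality almost everywhere.
\end{lemma}

\begin{proof}
Label the characteristics by their initial points in $\R^6$. Each of the three excluded events has five free parameters, on which the label depends in a locally Lipschitz way. So the excluded labels form a null set. Where $v_1\ne V(t)$, the map from $z$ to its label is locally bi-Lipschitz by transversality. This proves the first claim. For the same reason $z\mapsto(\tau,\check x_\perp(\tau),\check\bv(\tau))$ is locally bi-Lipschitz near regular returning points, and Fubini's theorem gives the second claim.
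\end{proof}

\section{Effect of the particle forces on the body}\label{sec:force}

In this section $V$ is any locally Lipschitz function. We write $y=\check x_1$ and
\[
Z=V-\Vi,\quad\xi=v_1-\Vi,\quad\eta(t)=\sup_{0\le s<t}\jb{|Z|}_{s,t},\quad I(z)=\int_0^t\jb s^{-q}\jb{y(s)}^{-m}ds .
\]
Thus $|Z(t)|\le\eta(t)$ and $|X(t)-\Vi t|\le t\eta(t)$. We begin with a qualitative estimate of
\[
\Delta(t)=\int_D\int_{\R^3}\jb{v_1}^2|f_{NB}-f_0|\,d\bv\,dx_\perp .
\]

\begin{lemma}\label{lem:Delta}
There is a function $\Delta_0(t)\to0$, independent of $V$, such that $\Delta\le\Delta_0+C_*c_\perp$. Under \textup{(A)} we have $\Delta\le\Delta_0$.
\end{lemma}

\begin{proof}
We have $|\check\bv(0)-\bv|\le CI+Cc_\perp$, and the last term is absent under (A). Let $a=\vartheta(t)+t^{-1/2}$. By \eqref{line}, $|y(s)|\ge a(t-s)$ unless $|v_1-X(t)/(t-s)|\le2a$. Therefore
\[
\int_D\int\jb{v_1}^2\Theta I\,d\bv\,dx_\perp\le C\int_0^t\jb s^{-q}\big(a+\jb{a(t-s)}^{-m}\big)ds\longrightarrow0 .
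\]
Now use \eqref{fNB}.
\end{proof}

Let $\nu=\min(m,q)$ and $\Phi(S)=\int_0^S\jb r^{-m}dr$. Because $q>1$,
\begin{equation}\label{Phi}
S^{-q}\Phi(S)\le CS^{-\nu}\qquad(S\ge1).
\end{equation}
If $|y'|\ge a>0$ on an interval of length at most $S$, then over that interval
\begin{equation}\label{cross}
\int\jb{y(s)}^{-m}ds\le2\Phi(aS)/a .
\end{equation}
The relative speed below which the field may trap a particle is measured by
\[
d(t)=\begin{cases}t^{-1}\int_0^t\jb s^{-\nu}ds&\text{if }\Vi\ne0,\\ (1+t)^{-1}&\text{if }\Vi=0,\text{ and }q>2\text{ or }G_1\equiv0,\\ \delta(t)&\text{otherwise.}\end{cases}
\]
In the first two cases $d^{p+1}\le C\omega$.

\begin{lemma}\label{lem:moving}
Let $\Vi\ne0$. There are $C_0$ and $T$ such that, if $t\ge T$, $\eta(t)\le|\Vi|/32$ and $|\xi|\ge C_0(\eta(t)+d(t))$, then $z$ is fresh and
\[
I(z)\le C\big(t\min(|\xi|,1)\big)^{-\nu}.
\]
\end{lemma}

\begin{proof}
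By reflection we may take $\Vi>0$. Fix $s_0\ge1$ with $\int_{s_0}^\infty g\le\Vi/4$. If $|v_1|\ge\Vi/2$, then $|y'|\ge\Vi/4$ on $[s_0,t]$. In that case \eqref{Phi} and \eqref{cross} give
\begin{equation}\label{dyadic}
\int_{[S,2S]\cap[0,t]}\jb s^{-q}\jb y^{-m}ds\le CS^{-\nu}\qquad(S\ge s_0).
\end{equation}
Let $\mathcal B=t^{-1}\int_0^tr|G_1|\,dr$. If $|\xi|\le\Vi/2$, then \eqref{dyadic} applies, and a dyadic sum gives $\mathcal B\le Cd(t)$. If $|\xi|>\Vi/2$, we use $\mathcal B\le\vartheta(t)\le\Vi/32$ for large $t$. In both cases $\eta+\mathcal B\le|\xi|/8$ when $C_0$ and $T$ are large. So $z$ is fresh by \eqref{window}.

Put $S_0=t\min(|\xi|,1)/(8+8\Vi)$, which is at least $s_0$ when $C_0$ and $T$ are large. For $s\le S_0$, \eqref{line} gives
\[
|y(s)|\ge(t-s)|\xi|-\Vi s-t(\eta+\mathcal B)\ge t|\xi|/2 .
\]
Hence $[0,S_0]$ contributes at most $C(t|\xi|)^{-m}$ to $I$. If $|v_1|\ge\Vi/2$, then $[S_0,t]$ contributes at most $CS_0^{-\nu}$ by \eqref{dyadic}. If $|v_1|<\Vi/2$, then $S_0\ge ct$ and $|y'|\le3\Vi/4$ on $[S_0,t]$. Thus $y\ge\Vi t/8$ there, and the contribution is at most $Ct^{1-q-m}\le Ct^{-\nu}$.
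\end{proof}

\begin{lemma}\label{lem:rest}
Let $\Vi=0$. There is $C_0$ such that, if $t\ge1$ and $|\xi|\ge C_0(\eta(t)+d(t))$, then $z$ is fresh and
\[
I(z)\le C(t|\xi|)^{-m}+Ct^{-q}\Phi(t|\xi|)/|\xi| .
\]
\end{lemma}

\begin{proof}
Put $\zeta=t|\xi|$ and $\zeta_*=td(t)$, and take $C_0\ge8$. We claim that
\begin{equation}\label{claim}
|y'-\xi|\le\frac{|\xi|}2\ \text{ on }[t/2,t],\qquad|y(s)-X(t)+(t-s)\xi|\le\frac{(t-s)|\xi|}4\ \text{ on }[0,t].
\end{equation}
The second bound implies that $z$ is fresh, since $|X(t)-X(s)|\le(t-s)|\xi|/8$. It also gives $|y|\ge\zeta/4$ on $[0,t/2]$. Together with \eqref{cross} on $[t/2,t]$, this proves the lemma.

The claim is trivial if $G_1\equiv0$. Otherwise the definition of $d$ ensures that
\[
t^{2-q}\Phi(\zeta_*)\le C\zeta_*^2,\qquad\int_0^t\jb r^{1-q}dr\le C\zeta_*^{1+m}.
\]
We argue by continuity, backward from $t$. Suppose the first bound in \eqref{claim} holds on $[s,t]$, where $s\ge t/2$. By \eqref{cross} and the concavity of $\Phi$,
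\[
\int_s^t|G_1|\,dr\le C|\xi|\,t^{2-q}\frac{\Phi(\zeta)}{\zeta^2}\le C|\xi|\frac{\zeta_*}\zeta\le\frac{|\xi|}{16}
\]
for large $C_0$. So both bounds hold strictly on $[t/2,t)$. Next suppose the second bound holds on $[s,t]$, where $s<t/2$. Then $|y|\ge\zeta/4$ on $[s,t/2]$, and
\[
\int_s^t(r-s)|G_1|\,dr\le\frac{(t-s)|\xi|}{16}+C\zeta^{-m}\zeta_*^{1+m}\le\frac{(t-s)|\xi|}{16}+\frac{C\zeta}{C_0^{1+m}}\le\frac{(t-s)|\xi|}8
\]
for large $C_0$. By \eqref{line}, this closes the argument.
\end{proof}

We compare $f_-$ with a reference density $f_*$. It equals $f_0(\bv)$ under (A) and $f_0(v_1,\check v_\perp(0))$ under (B). In both cases
\begin{equation}\label{fstar}
|f_{NB}-f_*|\le C(c_1+c_\perp)\Theta I .
\end{equation}
Let $\rho_*$ be its marginal, defined like $\rho$, and let
\[
Q(t)=\int\tilde L(V(t)-v_1)(\rho_*-\rho)\,dv_1,\qquad\Omega=\omega+d^{p+1}.
\]

\begin{theorem}\label{thm:Q}
Assume \textup{(A)} or \textup{(B)}. Suppose that $f_-$ satisfies \eqref{mild} and that $V$ and $\rho$ are bounded. There are $T$ and $C$, depending also on these two bounds, such that
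\[
|Q(t)|\le C\big(\eta(t)^{p+1}+\Omega(t)\big)
\]
for a.e.\ $t\ge T$. If $\Vi\neq0$, this is asserted at the times when $\eta(t)\le|\Vi|/32$.
\end{theorem}

\begin{proof}
Let $\lambda=C_0(\eta+d)$. By \eqref{L}, the region $|\xi|\le\lambda$ contributes at most $C\lambda^{p+1}$. In the region $|\xi|>\lambda$ all points are fresh, $|\xi|\ge c/t$, and $L(V-v_1)\le C(|\xi|^p+\xi^2)$. We use \eqref{fstar} there. If $\Vi\ne0$, Lemma \ref{lem:moving} bounds the contribution by
\[
C\int_{c/t}^1\xi^p(t\xi)^{-\nu}d\xi+Ct^{-\nu}\le C\omega .
\]
If $\Vi=0$, we use Lemma \ref{lem:rest} and $\Phi(t|\xi|)\le\jb\xi\Phi(t)$. Since $p>0$ and $k>3$, the contribution is at most
\[
C\int_{c/t}^1\xi^p(t\xi)^{-m}d\xi+Ct^{-m}+Ct^{-q}\Phi(t)\le C\omega .\qedhere
\]
\end{proof}

\section{Effect of the precollisions on the body}\label{sec:pre}

Here $V$ is any Lipschitz function on $[0,T]$. Iterating $\cT$, as in the integral representation of \cite{CS}, produces \emph{chains} of incoming points $z=z_0,z_1,z_2,\dots$ at times $t=t_0>t_1>\cdots$. The point $z_i$ is labelled by the variable of integration $u_i>0$, which is its relative speed. A chain describes the path of one particle. Its transverse position and velocity are continuous along the path. Let
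\[
r_\perp=3\max\Big\{c_\perp\int_0^\infty\jb s^{-q}ds,\ (Rc_\perp)^{1/2}\Big\}.
\]

\begin{lemma}\label{lem:face}
If $|v_\perp|>r_\perp$, then all the collisions of a chain issuing from $z$ occur on the same face of the disk.
\end{lemma}

\begin{proof}
Along the path the transverse velocity stays within $|v_\perp|/3$ of $v_\perp$. So the time between any two collisions is at most $3R/|v_\perp|$. In that time the transverse path has length at most $4R$, and hence it stays in $|x_\perp|\le3R$. There
\[
\frac{d^2}{ds^2}\frac{|x_\perp(s)|^2}2\ge\frac49|v_\perp|^2-3Rc_\perp>0 .
\]
By convexity $x_\perp(s)$ stays in $D$, so the particle cannot get past the disk.
\end{proof}

Successive collisions on one face change $v_1$ monotonically. This is familiar for specular reflection; see for instance \cite{K2}. In part (b) below it confines the variables $u_i$ to a simplex of fixed size.

\begin{lemma}\label{lem:chain}
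Let $|V|\le B$. Equation \eqref{mild} has exactly one bounded solution for $t\le T$. It is nonnegative and has the following properties.

\textup{(a)} $f_-\le C_B\Theta\exp\big(C_B\int_0^t|V'|\big)$.

\textup{(b)} For each $b>0$ there is $C_b$, independent of $V$ and $B$, such that $f_-\le C_b\jb{v_\perp}^{-l}$ whenever
\[
|v_\perp|>r_\perp,\qquad v_1>V(t),\qquad v_1\ge-b,\qquad v_1\ge\max_{[0,t]}V-b .
\]
The mirror statement holds on the other face. In particular, $f_-\le C_B\Theta$ for $|v_\perp|>r_\perp$.
\end{lemma}

\begin{proof}
Let $f^0=f_{NB}\mathbf 1_{\rm fresh}$ and $f^1=\cT f^0$. By \eqref{K} and \eqref{fNB}, $f^1\le C_B\jb{v_\perp}^{-l}$. The function $\tilde f=f_--f^0$ is supported on returning points, and \eqref{mild} becomes $\tilde f=f^1+\cT\tilde f$.

If $\varphi$ is supported on returning points, only chains with $z_1,\dots,z_n$ all returning contribute to $\cT^n\varphi$. For these chains $u_i\le2B+\Gamma$ by \eqref{window}. By Rolle's theorem the relative horizontal velocity vanishes somewhere in $(t_{i+1},t_i)$. Therefore
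\[
u_i\le\int_{t_{i+1}}^{t_i}(|V'|+g),\qquad\sum_{i=1}^nu_i\le S:=\Gamma+\int_0^t|V'| .
\]
Let $K_B=\sup_{[0,2B+\Gamma]}\bar K$. Integration over the simplex gives
\begin{equation}\label{factorial}
|\cT^n\varphi|\le\frac{(K_BS)^n}{n!}\|\varphi\|_\infty .
\end{equation}
Hence $\tilde f=\sum_{n\ge0}\cT^nf^1$ is the only bounded solution. Along a chain $v_\perp$ changes by at most $\Gamma$, and returning points have $|v_1|\le B+\Gamma$. This proves (a).

In (b) all the collisions occur on the left face, by Lemma \ref{lem:face}. At time $t_i$ the particle arrives with horizontal velocity $V(t_i)+u_i$ and leaves with one below $V(t_i)$. Between collisions this velocity changes by at most $\Gamma$ in total. Hence
\[
V(t_n)+u_n\ge v_1+\sum_{i=1}^nu_i-\Gamma,\qquad V(t_{n+1})\ge v_1-\Gamma\ge-b-\Gamma .
\]
If $z_n$ is returning, then $V(t_n)+u_n\le\max_{[0,t]}V+\Gamma$, so that $\sum u_i\le b+2\Gamma$. Moreover,
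\[
f^1(z_n)\le C\jb{v_\perp}^{-l}\int_0^\infty\bar K(u)\jb{V(t_{n+1})+u}^{-k}du\le C_b\jb{v_\perp}^{-l}.
\]
Summing over $n$ as before proves (b). The last statement follows by taking $b=2B$.
\end{proof}

Once the body moves almost uniformly, the density can be bounded by absorption, as in \cite[Lemma 4.3]{CS}.

\begin{lemma}\label{lem:late}
For each $B$ there is $\eta_0>0$ with the following property. Suppose that $|V|\le B$ and $\int_0^t|V'|\le\Lambda t+1$ for $t\le T$, and that $|Z|\le\eta_0$ for $T_*\le t\le T$. Then $f_-\le N_1$, where $N_1$ depends on $B,\Lambda,T_*$ but not on $T$.
\end{lemma}

\begin{proof}
Choose $\eta_0$ with $3\eta_0K_B\le\frac12$. The interval $[0,T_*]$ has weight at most $T_*/t$ in the average $\jb V_{\tau,t}$. So by \eqref{window} there is $T_1$ such that returning points with $t\ge T_1$ have $|v_1-V(t)|\le3\eta_0$. If $\tau\le T_1$, then $\cT\tilde f\le C$ by Lemma \ref{lem:chain}(a). If $\tau>T_1$, then $\cT\tilde f\le\frac12\|\tilde f\|_\infty$. Thus $\|\tilde f\|_\infty\le C+\frac12\|\tilde f\|_\infty$.
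\end{proof}

\begin{lemma}\label{lem:cont}
Let $V_j\to V$ uniformly on $[0,T]$, with a common Lipschitz bound. Then the corresponding frictions satisfy $F_j\to F$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
Let $z$ be regular for $V$, and let $z^j\to z$. The characteristic of $z$ crosses the plane of the disk finitely many times, transversally and away from the rim. Also $X_j\to X$ in $C^1$. So for large $j$ the point $z^j$ is fresh for $V_j$ exactly when $z$ is fresh for $V$. In the returning case the data of the last precollision converge.

We claim that, for a.e.\ $z$, $\cT_j^nf_j^0(z^j)\to\cT^nf^0(z)$ whenever $z^j\to z$. We have just proved this for $n=0$. The inductive step follows from Lemma \ref{lem:null}, the continuity of $K$, and dominated convergence with the majorant $C\bar K(u)\jb u^{-k}$. By \eqref{factorial} the series for the densities converge uniformly in $j$. So the densities converge a.e., and they are dominated by $C\Theta$.
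\end{proof}

Near the rim there are always particles that have only just arrived over the disk.

\begin{lemma}\label{lem:rim}
Let $h>0$, and let $J$ be an open interval on which $\rho_0\not\equiv0$. There are a time $T_h\ge h$ and a bounded set $U\subset D\times J\times\R^2$ with $\int_Uf_0>0$ that have the following property. If $t\ge T_h$, $(x_\perp,\bv)\in U$ and $\operatorname{dist}(v_1,V([t-h,t]))>\vartheta(t)$, then $z$ is fresh.
\end{lemma}

\begin{proof}
Choose $\bv^0$ with $v_1^0\in J$, $v^0_\perp\ne0$ and $f_0(\bv^0)>0$. Put $e=v_\perp^0/|v_\perp^0|$ and $a=|v^0_\perp|/4$. Let $U$ consist of the points with $x_\perp\cdot e<-R+ah$ and with $\bv$ in a small ball about $\bv^0$ on which $v_\perp\cdot e>2a$. Once $\vartheta(t)\le a$, \eqref{line} gives $\check x_\perp(s)\cdot e<-R$ for all $s\le t-h$. So a precollision would have $\tau>t-h$, and \eqref{window} excludes this.
\end{proof}

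\section{Approach to equilibrium from any initial velocity}\label{sec:conv}

Fix a number $N$ and upper bounds for $|V_0|,c_1,c_\perp$. Consider all forces and initial velocities within these bounds. Let $\cS(\ep)$ be the family of all their solutions, on any interval $[0,T]$, that satisfy
\begin{equation}\label{class}
\Delta(t)\le\Delta_0(t)+\ep,\qquad\int_D\int_{|v_\perp|\le r_\perp}f_-\,dv_\perp dx_\perp\le N .
\end{equation}
In this section constants may depend on $N$.

\begin{lemma}\label{lem:bounded}
There are $\ep_1>0$, $B$, $C$ and $\Lambda$ such that every member of $\cS(\ep_1)$ satisfies $|V|\le B$, $\rho\le C\jb{v_1}^{-k}$ and $|V'|\le\Lambda$.
\end{lemma}

\begin{proof}
Let $M(t)=\max_{[0,t]}V$. Suppose that $V(t)\ge\max(M(t)-1,0)$, and consider the left face, where $v_1>V(t)$. The fresh particles exert a bounded force, by \eqref{fNB}. The returning ones have $v_1\le V(t)+1+\Gamma$. Their marginal density is bounded, by \eqref{class} and Lemma \ref{lem:chain}(b) with $b=1$. Thus at almost all such times
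\begin{equation}\label{top}
V'\le C_1-F^R,
\end{equation}
where $F^R\ge0$ is the friction on the right face. Now $M'=0$ a.e.\ on $\{V<M\}$ and $M'=V'$ a.e.\ on $\{V=M\}$. Hence $M(t)\le|V_0|+C_1t$.

Apply Lemma \ref{lem:rim} with $J=\R$ and $h=1/C_1$. Put $\mu=\int_Uf_0$ and $\ep_1=\mu/4$. Choose $T_0\ge T_h$ so that $\Delta_0\le\mu/4$ after $T_0$. Suppose that $t\ge T_0$ and $V(t)=M(t)\ge B_1$, where $B_1\ge2+|V_0|$ is large. By \eqref{top}, the body needs a time at least $h$ to climb from $M(t)-1$ to $M(t)$. So $V\ge B_1-1$ on $[t-h,t]$, and the points of $U$ are fresh. Therefore
\[
F^R\ge\tfrac\mu2L\big(B_1-\sup\nolimits_Uv_1\big)>C_1
\]
if $B_1$ is large enough, and $V'<0$ at almost all such times. It follows that $M\le\max(B_1,|V_0|+C_1T_0)$. The lower bound for $V$ is symmetric. The bound for $\rho$ now follows from \eqref{fNB}, \eqref{window}, \eqref{class} and Lemma \ref{lem:chain}(b), and it implies the bound for $V'$.
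\end{proof}

\begin{lemma}\label{lem:limit}
For each $\eta_1>0$ there are $\ep\in(0,\ep_1]$ and $T_*$ such that every member of $\cS(\ep)$ satisfies $|V(t)-\Vi|\le\eta_1$ for $T_*\le t\le T$.
\end{lemma}

\begin{proof}
For $n\ge1/\ep_1$, let $\overline V_n$ and $\underline V_n$ be the supremum and infimum of $V(t)$ over all members of $\cS(1/n)$ and all $t\ge n$. If for some $n$ there are no such values, there is nothing to prove. Otherwise $\overline V_n\downarrow\overline V$ and $\underline V_n\uparrow\underline V$, and we must show that $\overline V=\underline V=\Vi$. The function
\[
\Psi(W)=\int_{v_1\notin[\underline V,\overline V]}\tilde L(W-v_1)\rho_0(v_1)\,dv_1
\]
is nondecreasing. It is strictly increasing if $\rho_0\not\equiv0$ outside $[\underline V,\overline V]$.

Choose $V_n$ in $\cS(1/n)$ and $s_n\ge n+1$ with $V_n(s_n)\ge\overline V-1/n$. Put $h_n=(\overline V_n-\overline V+1/n)^{1/2}$, which tends to $0$. For large $n$ we have $V_n(s_n)-V_n(s_n-h_n)\ge-h_n^2$. So $V_n'\ge-h_n$ on a subset of $[s_n-h_n,s_n]$ of positive measure. Pick $t_n$ in this subset, outside the null set of times at which our equations or bounds fail. By the Lipschitz bound, $V_n(t_n)\to\overline V$. By \eqref{body},
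\[
E\ge F_n(t_n)-h_n .
\]

For fixed $j\le n$, the values of $V_n$ on $[j,t_n]$ lie in $[\underline V_j,\overline V_j]$. The interval $[0,j]$ has weight at most $j/t_n$ in any average $\jb{V_n}_{\tau,t_n}$. So by \eqref{window} the returning points at time $t_n$ have $v_1$ within $o(1)$ of $[\underline V,\overline V]$. Since $\rho$ is bounded and $\Delta(t_n)\to0$, the velocities outside $[\underline V,\overline V]$ contribute $\Psi(\overline V)+o(1)$ to $F_n(t_n)$. Inside $[\underline V,\overline V]$ the integrand is nonnegative, except on an interval of length $o(1)$. Hence $E\ge\Psi(\overline V)$.

This inequality is strict if $\rho_0\not\equiv0$ on $(\underline V,\overline V)$. Indeed, choose $\ell>0$ so that $\rho_0\not\equiv0$ on $J=(\underline V,\overline V-3\ell)$, and apply Lemma \ref{lem:rim} with $h=\ell/\Lambda$. For large $n$ we have $V_n\ge\overline V-2\ell$ on $[t_n-h,t_n]$. So the points of $U$ are fresh, and they contribute at least $L(\ell)\int_Uf_0-o(1)$.

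The mirror argument gives $E\le\Psi(\underline V)$. Thus
\[
\Psi(\overline V)\le E\le\Psi(\underline V).
\]
Suppose that $\underline V<\overline V$. Then either the first inequality is strict or $\Psi$ is strictly increasing, and both are impossible. So $\underline V=\overline V$, $\Psi=F_{00}$, and $F_{00}(\overline V)=E$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of \textup{(i)}]
Take $N=1$ and $c_\perp\le1$. Let $B\ge|V_0|$ be given by Lemma \ref{lem:bounded}. By Lemma \ref{lem:chain}(b) there is $\Lambda'$ such that $|E-F|\le\Lambda'$ as long as $|V|\le B+1$ and the second bound in \eqref{class} holds. We choose the remaining constants in this order:
\begin{itemize}
\item $\eta_0$ from Lemma \ref{lem:late}, for the bound $B+1$;
\item $\ep$ and $T_*$ from Lemma \ref{lem:limit}, for $\eta_1=\eta_0/2$;
\item $N_1$ from Lemma \ref{lem:late}, for $B+1$, $\Lambda'$ and $T_*+1$;
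\item $\ep_0\le1$ so small that $c_\perp\le\ep_0$ implies $C_*c_\perp\le\ep$ and $N_1|D|\pi r_\perp^2\le1$.
\end{itemize}

Let $\chi$ denote truncation to $[-\Lambda',\Lambda']$. The set of functions $W$ with $W(0)=V_0$ and $|W'|\le\Lambda'$ is convex, and it is compact for locally uniform convergence. Let $F_W$ be the friction on a body with velocity $W$. The map
\[
W\longmapsto V_0+\int_0^t\chi(E-F_W)\,ds
\]
takes this set into itself, and it is continuous by Lemma \ref{lem:cont}. By the Schauder--Tychonoff theorem it has a fixed point.

Let $V$ be either such a fixed point or any solution of the problem. Let $\psi\ge\eta_0$ be continuous, equal to $B+1+|\Vi|$ on $[0,T_*]$, and equal to $\eta_0$ after $T_*+1$. Suppose that on some interval $[0,T]$
\begin{equation}\label{boot}
|V|\le B+1,\qquad|Z|\le\psi,\qquad\int_0^t|V'|\le\Lambda't+1 .
\end{equation}
Then $f_-\le N_1$ by Lemma \ref{lem:late}, so \eqref{class} holds. Consequently $|E-F|\le\Lambda'$, the truncation is inactive, and $V$ belongs to $\cS(\ep)$. Lemmas \ref{lem:bounded} and \ref{lem:limit} now show that all three inequalities in \eqref{boot} are strict. They are also strict at $t=0$. By continuity they hold for all time. Thus $V$ is a solution and $f_-\le N_1$. By \eqref{BC} and \eqref{K}, $f$ is then bounded on the whole phase space.
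\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Under (A), a bounded solution belongs to $\cS(0)$ for a suitable $N$. Under (B) it belongs to $\cS(C_*c_\perp)$ with $N=1$, by the proof of (i). So $V$ and $\rho$ are bounded. Let $\eta_1>0$ be a small constant, to be chosen. By Lemma \ref{lem:limit}, there is $T\ge1$ such that $\eta(t)\le\eta_1$ for $t\ge T$. In case (B) this requires decreasing $\ep_0$.

Let $F_*(t,W)=\int\tilde L(W-v_1)\rho_*\,dv_1$. Under (A), $F_*=F_{00}$. Under (B), $\check v_\perp$ does not depend on $v_1$. Hence $\rho_*$ is even in $v_1$, $\Vi=0$, and $F_*(t,0)=0=E$. Moreover $|\rho_*-\rho_0|\le Cc_\perp\jb{v_1}^{-k}$, so Lemma \ref{lem:F00} gives $\partial_WF_*=F_{00}'+O(c_\perp)$ for bounded $W$. In both cases, after decreasing $\ep_0$ if necessary, \eqref{body} takes the form
\begin{equation}\label{ode}
Z'=-b(t)Z+Q(t),\qquad0<b_*\le b(t)\le b^* .
\end{equation}
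By Theorem \ref{thm:Q}, if $\eta_1$ is small and $T$ is large, then for $t\ge T$
\begin{equation}\label{duhamel}
|Z(t)|\le Ce^{-b_*(t-T)}+C\int_T^te^{-b_*(t-s)}\big(\eta(s)^{p+1}+\Omega(s)\big)ds,
\end{equation}
with $C$ independent of $\eta_1$ and $T$.

The function $\Omega$ is comparable to $(1+t)^{-\sigma'}\log^j(2+t)$ for some $\sigma'>0$ and $j\ge0$, and $\Omega\ge c(1+t)^{-p-1}$. Treating $\sigma'>1$ and $\sigma'\le1$ separately, we see that
\begin{equation}\label{avg}
\sup_{s<t}\jb\Omega_{s,t}^{\,p+1}\le C\Omega(t).
\end{equation}
Let $\alpha=\frac12\min(\sigma',1)$ and $\mathcal M(t)=\sup_{s\le t}\jb s^\alpha|Z(s)|$. Then $\eta(t)\le C\mathcal M(t)\jb t^{-\alpha}$, and \eqref{duhamel} gives
\[
\mathcal M(t)\le C_T+C\eta_1^p\mathcal M(t).
\]
We fix $\eta_1$ so that $C\eta_1^p\le\frac12$. Then $|Z|\le C\jb t^{-\alpha}$.

Now suppose that $|Z|\le C(\jb t^{-\alpha}+\Omega)$ for some positive $\alpha\ne1$. By \eqref{avg} and \eqref{duhamel}, the same bound holds with $(p+1)\min(\alpha,1)$ in place of $\alpha$. If this number equals $1$, we decrease it slightly. After finitely many steps we reach $\alpha=p+1$. Therefore $|Z|\le C\Omega$, which is the assertion.
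\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The constants in (i) and (ii) are uniform for $\gamma\le1$. Since $q>2$, we have $\vartheta\le C\gamma^{p+1}\jb t^{-1}$. By \eqref{window}, the returning points contribute at most $C(\eta+\vartheta)^{p+1}$ to $Q$. At fresh points \eqref{fstar} provides the factor $c_1+c_\perp\le\gamma^{p+1}$. So the proof of Theorem \ref{thm:Q}, together with $I\le C$ for bounded times, gives
\[
|Q|\le C(\eta^{p+1}+\gamma^{p+1}\omega)
\]
as long as $\eta\le2\gamma$. In case (B) we move the $O(c_\perp)$ part of $b(t)$ into $Q$. By (ii) this preserves the bound, and $b(t)$ is then a difference quotient of $F_{00}$.

Suppose that \eqref{small} holds up to some time, and that $A\gamma^p\sup\omega\le1$. Up to that time $|Z|\le2\gamma$, so $b\ge b_0$. Also $|Z|\le C\gamma\omega$, so $\eta^{p+1}\le C\gamma^{p+1}\omega$ by \eqref{avg}. Then \eqref{ode} gives $|Z|\le\gamma e^{-b_0t}+C\gamma^{p+1}\omega$, with $C$ independent of $A$. We take $A=2C$ and conclude by continuity.
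\end{proof}

\begin{remark}
Decay of $G_\perp$ in $x_\perp$ also restores convergence. Let $q>2$ and $0<n<2$, and replace (A) by
\[
|G_\perp|\le c_\perp\jb t^{-q}\big(\jb{x_1}^{-m}+\jb{x_\perp}^{-n}\big).
\]
By \eqref{line}, $\check x_\perp(s)=-(t-s)v_\perp+O(1)$. So the new term adds at most $C\int_0^t\jb s^{-q}\jb{t-s}^{-n}ds\le C\jb t^{-n}$ to $\Delta_0$ and to $Q$. Hence (ii) holds with $\omega+\jb t^{-n}$ in place of $\omega$.
\end{remark}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:counter}}\label{sec:sharp}

Let $f_0=e^{-|\bv|^2}$. Choose a smooth function $0\le\chi_0\le1$ that vanishes on $[0,R]$ and equals $1$ on $[2R,\infty)$. For a smooth function $0\le\phi\le1$, we take
\[
G_1=0,\qquad G_\perp=\ep\jb t^{-q}\phi(x_1)\chi_0(|x_\perp|)\frac{x_\perp}{|x_\perp|}.
\]
For small $\ep$, solutions exist and are uniformly bounded, by Theorem \ref{thm:main}(i). Here $y(s)=X(t)-(t-s)v_1$. We write $\mathcal J_S=\int_0^S\jb s^{-q}\phi(y(s))\,ds$.

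\begin{lemma}\label{lem:deplete}
If $\ep$ is small and $t\ge10R$, then
\[
c\,\ep\rho_0(v_1)\mathcal J_{t-10R}\le\rho_0(v_1)-\rho_{NB}(t,v_1)\le C\jb{v_1}^{-k}\mathcal J_t .
\]
At returning points, $v_1=\jb V_{\tau,t}$ and $|v_\perp|\le2R/(t-\tau)$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{fNB}. Since $x_\perp\cdot G_\perp\ge0$, the function $|\check x_\perp(s)|^2$ is convex. So a returning particle stays over $D$ during $[\tau,t]$. There $\bG=0$, which proves the last statement. By convexity, $|\check x_\perp|$ is also decreasing at all times $s<t$ when it exceeds $R$. Hence $G_\perp\cdot\check v_\perp\le0$ along every characteristic, and
\[
w_0:=|\check v_\perp(0)|^2-|v_\perp|^2=-2\int_0^tG_\perp\cdot\check v_\perp\,ds\ge0 .
\]
Let $1\le|v_\perp|\le2$ and $t-s\ge10R$, and take $\ep$ so small that $\Gamma\le\frac1{10}$. Then $\check v_\perp(s)$ is within $\frac1{10}$ of $v_\perp$, and $-\check x_\perp(s)/(t-s)$ is within $\frac15$ of $v_\perp$. Therefore $|\check x_\perp|\ge2R$ and $-\check v_\perp\cdot\check x_\perp/|\check x_\perp|\ge\frac12$. So $w_0\ge\ep\mathcal J_{t-10R}$ for these $v_\perp$. It remains to integrate $f_0-f_{NB}=f_0(1-e^{-w_0})$.
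\end{proof}

We split $F_{00}(V)-F=H+P$, where
\[
H=\int\tilde L(V-v_1)(\rho_0-\rho_{NB})\,dv_1,\qquad P=\int\tilde L(V-v_1)(\rho_{NB}-\rho)\,dv_1 .
\]
Only returning points contribute to $P$. We treat $\tau\ge t/2$ and $\tau<t/2$ separately and use Lemma \ref{lem:deplete}. This gives
\begin{equation}\label{P}
|P(t)|\le C\sup_{[t/2,t]}|Z|^{p+1}+Ct^{-2}\eta(t)^{p+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $\phi\equiv1$. Then $\rho_{NB}=\theta(t)\rho_0$, and $\theta(t)\le1-c\ep$ for large $t$ by Lemma \ref{lem:deplete}. Suppose that $V\to\Vi$. Then $P\to0$, and
\[
V'=E-\theta(t)F_{00}(V)+P=(1-\theta(t))E+o(1).
\]
Since $E\ne0$, $V$ is unbounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By reflection we may assume that $\Vi\ge0$. For $a\ge0$, choose $\phi$ with $0\le\phi\le\jb{x_1}^{-m}$, with $\phi=0$ for $x_1\ge-a$, and with $\phi=\jb{x_1}^{-m}$ for $x_1\le-a-1$. Then (A) holds. Because $G_1=0$, we have $\Omega\le C\omega$. So the proof of Theorem \ref{thm:main}(ii) gives $|Z|\le C\omega$, with $C$ independent of $a$. By \eqref{avg} and \eqref{P}, $P=o(\omega)$.

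Let $Y=X-\Vi t$, so that $y(s)=Y(t)+\Vi s-(t-s)\xi$. If $\sigma>1$, then $Y$ is bounded independently of $a$, and we choose $a$ so that $|Y|\le a$. If $\sigma\le1$, we take $a=0$. In that case $\omega=(1+t)^{-m}$ and $|Y|\le Ct^{1-m}\log t$ for large $t$.

The integrand of $H$ can be positive only where $v_1<V$. The region $|\xi|\le|Z|$ contributes $O(\omega^{p+1})$. If $\xi<-|Z|$, then $\phi(y(s))\ne0$ requires $(t-s)|\xi|\le Y_a:=(|Y(t)|-a)_+$. By Lemma \ref{lem:deplete}, this region contributes at most
\[
C\int_0^t\jb s^{-q}\min\Big\{1,\Big(\frac{Y_a}{t-s}\Big)^{p+1}\Big\}ds\le C\Big(\frac{Y_a}t\Big)^{p+1}+Ct^{-q}Y_a=o(\omega).
\]

From the negative part we keep only the range $\lambda\le\xi\le\xi_1$, where
\[
\lambda=C_2\Big(|Z|+\frac{1+a+|Y|}t\Big),\qquad\xi_1=\min\Big(1,\frac1{10R}\Big),
\]
and $C_2$ is large. Note that $\lambda\to0$, and that $\lambda\le C/t$ if $\sigma>1$. In this range $L(V-v_1)\rho_0\ge c\xi^p$. For $0\le s\le1$ we have $-2t\xi\le y(s)\le-t\xi/2\le-a-2$. Therefore
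\[
\mathcal J_{t-10R}\ge c(t\xi)^{-m}.
\]
If $\sigma>1$, we also have $y(t-10R)\ge-a-1$. So $y$ crosses $[-a-2,-a-1]$ before time $t-10R$, at the bounded speed $v_1$. During the crossing $\Vi s\le t\xi$. Hence
\[
\mathcal J_{t-10R}\ge c(t\xi)^{-q}\ \text{ if }\Vi>0,\qquad\mathcal J_{t-10R}\ge ct^{-q}\ \text{ if }\Vi=0 .
\]
In every case $\int_\lambda^{\xi_1}\xi^p\mathcal J_{t-10R}\,d\xi\ge c\omega$ for large $t$. By Lemma \ref{lem:deplete}, it follows that $Q=H+P\le-c\omega$ for large $t$. Finally, \eqref{ode} gives
\[
Z(t)\le Ce^{-b_*t}-c\int_{t-1}^te^{-b^*(t-s)}\omega(s)\,ds\le-c'\omega(t)
\]
for large $t$.
\end{proof}

\end{document}
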